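\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Poset Ramsey number $R(P,Q_n)$: posets of height two\\ and Boolean lattices of polylogarithmic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The poset Ramsey number $R(P,Q)$ is the smallest $N$ for which every blue/red coloring of the Boolean lattice $Q_N$ has a blue induced copy of $P$ or a red induced copy of $Q$. We study by how much $R(P,Q_n)$ exceeds $n$. The order of this excess was known only for a few special families of posets $P$.

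We determine it for all posets of height two: it is either bounded or $\Theta(n/\log n)$. We also show that $R(Q_3,Q_n)$ and $R(Q_4,Q_n)$ are $n+\Theta(n/\log n)$, which answers a question of Winter. The upper bound comes from a general estimate on the number of chains in a $P$-free set family, and it persists for posets of height two with $n^{0.99}$ vertices. In the other direction, we show that the excess is linear already for Boolean lattices of polylogarithmic dimension: $R(Q_m,Q_n)\ge 1.005\,n$ for $m\ge 2^{11}\log^6 n$ and large $n$.
\end{abstract}

\section{Introduction}

All posets in this paper are finite, and their elements are called \textit{vertices}. The \textit{Boolean lattice} $\QQ(\cZ)$ is the set of subsets of a \textit{ground set} $\cZ$, ordered by inclusion. Its \textit{layer} $j$ consists of the subsets of size $j$. We write $Q_n$ for a Boolean lattice whose ground set has $n$ elements. A \textit{copy} of a poset $P$ is a set of vertices on which the induced order is isomorphic to $P$. A poset without such a copy is \textit{$P$-free}. The \textit{height} $h(P)$ is the largest size of a chain in $P$. Logarithms are to base $2$.

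Axenovich and Walzer \cite{AW} defined the \textit{poset Ramsey number}
\begin{multline*}
R(P,Q)=\min\{N\colon \text{every coloring of the vertices of $Q_N$ in blue and red}\\
\text{has a blue copy of $P$ or a red copy of $Q$}\}.
\end{multline*}
In the diagonal case, Axenovich and Winter \cite{Diag} proved $R(Q_n,Q_n)\le n^2-(1-o(1))n\log n$. After a linear lower bound by Ivan and Wessels \cite{IW}, Gajdzica, Hodor, and Micek \cite{GHM} recently showed that $R(Q_n,Q_n)=\Omega((n/\log n)^{3/2})$.

Our subject is the off-diagonal case, in which $P$ is much smaller than $Q_n$. Let $\dim_2(P)$ be the least $m$ such that $Q_m$ contains a copy of $P$.

\begin{proposition}[Axenovich--Walzer \cite{AW}]
For every poset $P$,
$$n+h(P)-1\le R(P,Q_n)\le h(P)n+\dim_2(P).$$
\end{proposition}

We call $R(P,Q_n)-n$ the \textit{excess} of $P$. A poset is \textit{non-trivial} if some vertex is comparable to two vertices that are incomparable to each other, and \textit{trivial} otherwise.

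\begin{theorem}[Axenovich--Winter \cite{QnV}]\label{thm:QnV}
Let $P$ be a fixed poset. If $P$ is trivial, its excess is bounded. If $P$ is non-trivial, then $R(P,Q_n)\ge n+\frac{n}{15\log n}$ for large $n$.
\end{theorem}

A matching upper bound $n+O(n/\log n)$ was proved for $Q_2$ by Gr\'osz, Methuku, and Tompkins \cite{GMT}, for complete multipartite posets by Winter \cite{QnK}, and for the four-vertex N-shaped poset by Axenovich and Winter \cite{QnN}. See Winter's thesis \cite{Thesis} for an overview. The argument in \cite{QnN} rests on the series-parallel structure of N-free posets, which is not available for other $P$. For $Q_3$, the best published upper bound is $\frac{37}{16}n+\frac{39}{16}$, due to Lu and Thompson \cite{LT}, and Winter \cite{QnK} asked whether $R(Q_3,Q_n)=n+o(n)$.

Our first result gives the order of the excess for $Q_3$ and, together with Theorem~\ref{thm:QnV}, for every poset of height two. This includes the N-shaped poset, all crowns, and all standard examples.

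\begin{theorem}\label{thm:height2}
Let $P$ be a non-trivial poset of height two, or let $P$ be $Q_3$ or $Q_4$. For large $n$,
$$n+\frac{n}{15\log n}\le R(P,Q_n)\le n+\frac{6n}{\log n}.$$
\end{theorem}

The constant does not depend on $P$, and in fact $P$ may grow with $n$. For $2\le j\le m-2$, let $Q_m^j$ be the subposet of $Q_m$ formed by the layers $0$, $1$, $j$, $m-1$, and $m$. Every poset $P$ of height two has a copy in some $Q_m^j$ with $m\le 2|P|+2$, see Section~\ref{sec:upper}.

\begin{theorem}\label{thm:layers}
Let $0<\gamma<1$, and let $n$ be large in terms of $\gamma$. If $2\le j\le m-2$ and $m\le n^\gamma$, then
$$R(Q_m^j,Q_n)\le n+\frac{5}{1-\gamma}\cdot\frac{n}{\log n}.$$
\end{theorem}

As in \cite{GMT,QnK}, we use that a coloring without a red $Q_n$ has many blue chains. The new ingredient is a bound on the number of chains.

\begin{theorem}\label{thm:chains}
Let $2\le j\le m-2$ and $r\ge1$. A $Q_m^j$-free subposet of $Q_N$ contains at most $5^N N^{mr^2}$ chains with $r+1$ vertices.
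\end{theorem}

We do not obtain the bound $n+O(n/\log n)$ for all fixed posets. The smallest Boolean lattice that our proof does not cover is $Q_5$.

One might hope that Theorem~\ref{thm:layers} stays true with $Q_m$ in place of $Q_m^j$. The lower bounds quoted above give $Q_m$ a linear excess only when $m$ is at least about $n^{2/3}$. Our last result shows that this happens much earlier.

\begin{theorem}\label{thm:lower}
If $n$ is large and $m\ge 2^{11}\log^6 n$, then $R(Q_m,Q_n)\ge 1.005\,n$.
\end{theorem}

Section~\ref{sec:tools} collects the tools we need. In Section~\ref{sec:traces} we count chains and prove Theorem~\ref{thm:chains}, and in Section~\ref{sec:upper} we deduce Theorems~\ref{thm:height2} and~\ref{thm:layers}. Section~\ref{sec:blocker} contains the construction behind Theorem~\ref{thm:lower}, whose proof is completed in Section~\ref{sec:lower}.

\section{Main definitions and tools}\label{sec:tools}

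Let $[N]=\{1,\dots,N\}$. A map $\psi$ between two families of sets is \textit{monotone} if $I\subseteq I'$ implies $\psi(I)\subseteq\psi(I')$. It is an \textit{embedding} if the converse holds as well. A monotone map $\psi$, defined on a family of subsets of $\cX$, is \textit{$\cX$-good} if $\psi(I)\cap\cX=I$ for every $I$ in its domain. Clearly, every $\cX$-good map is an embedding.

\begin{lemma}[Axenovich--Walzer \cite{AW}]\label{lem:good}
Every copy of $Q_n$ in $\QQ(\cZ)$ is the image of an $\cX$-good map $\QQ(\cX)\to\QQ(\cZ)$ for some $n$-element set $\cX\subseteq\cZ$.
\end{lemma}

Let $\cX$ and $\cY$ be disjoint. The $\cX$-good maps $\QQ(\cX)\to\QQ(\cX\cup\cY)$ are the maps $A\mapsto A\cup f(A)$ with $f\colon\QQ(\cX)\to\QQ(\cY)$ monotone. Following \cite{QnN}, a subposet of $\QQ(\cX\cup\cY)$ is a \textit{$\cY$-blocker} if it meets the image of each of these maps.

The next lemma is implicit in \cite{GMT} and stated in \cite{QnV,QnK}.

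\begin{lemma}[Chain lemma]\label{lem:chain}
Let $\cX$ and $\cY$ be disjoint with $|\cX|=n$ and $|\cY|=k$, and color $\QQ(\cX\cup\cY)$ in blue and red with no red copy of $Q_n$. For every ordering $y_1,\dots,y_k$ of $\cY$ there are sets $X_0\subseteq\dots\subseteq X_k\subseteq\cX$ such that $X_i\cup\{y_1,\dots,y_i\}$ is blue for $0\le i\le k$.
\end{lemma}

A family $\cT$ \textit{shatters} a set $W$ if every subset of $W$ equals $T\cap W$ for some $T\in\cT$. We evaluate a real polynomial in variables $z_x$ at a set $T$ by putting $z_x=1$ for $x\in T$ and $z_x=0$ otherwise. The following fact underlies the algebraic proofs of the Sauer--Shelah lemma, see Frankl and Pach \cite{FP} and Smolensky \cite{Sm}.

\begin{lemma}\label{lem:poly}
If $\cT\subseteq\QQ(V)$ shatters no set of size $m$, then every real function on $\cT$ is given by a polynomial of degree less than $m$ in the variables $z_x$, $x\in V$.
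\end{lemma}

\begin{proof}
Every function on $\cT$ is given by a multilinear polynomial. If $W\subseteq V$ and $|W|\ge m$, some $I\subseteq W$ is not of the form $T\cap W$ with $T\in\cT$. Then $\prod_{x\in I}z_x\prod_{x\in W\setminus I}(1-z_x)$ vanishes on $\cT$. So on $\cT$ the monomial $\prod_{x\in W}z_x$ is a linear combination of monomials of smaller degree. Apply this repeatedly.
\end{proof}

We also use Chernoff's bound in the following form: a binomial random variable with mean at least $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.

\section{Counting chains}\label{sec:traces}

\textbf{Outline of the main idea.} To each chain we attach two minimal sets of ground elements that suffice to decide containments with its vertices. We then sort the chains into at most $5^N$ classes according to these sets and their end vertices. Minimality supplies vertices that can serve as the layers $1$ and $m-1$ of $Q_m^j$. If a class is large, a dimension argument supplies the layer $j$.

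\subsection{Traces and transversals}

An \textit{$r$-chain} is a sequence $\alpha=(A_0,\dots,A_r)$ of sets with $A_0\subsetneq\dots\subsetneq A_r$. Its \textit{steps} are the disjoint sets $V_t(\alpha)=A_t\setminus A_{t-1}$, $t\in[r]$. The vertices of a chain $\beta$ are always denoted by $B_0,\dots,B_r$.

\begin{definition}
Let $\alpha$ be an $r$-chain and $A_0\subseteq F\subseteq A_r$.
\begin{itemize}
\item If $F\ne A_0$, let $t$ be the least index with $F\subseteq A_t$. The \textit{lower trace} of $F$ on $\alpha$ is $F\setminus A_{t-1}$.
\item If $F\ne A_r$, let $t$ be the least index with $A_t\not\subseteq F$. The \textit{upper trace} of $F$ on $\alpha$ is $A_t\setminus F$.
\end{itemize}
Let $\cG$ be a family of sets between $A_0$ and $A_r$. A \textit{lower (upper) transversal} of $(\alpha,\cG)$ is a set that meets all lower (upper) traces of members of $\cG$ on $\alpha$.
\end{definition}

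In both cases the trace is a non-empty subset of $V_t(\alpha)$. Below, ``minimal'' refers to inclusion.

\begin{lemma}\label{lem:transversal}
Let $Z$ be a lower transversal and $Z'$ an upper transversal of $(\alpha,\cG)$.
\begin{itemize}
\item[(i)] If $F\in\cG$ and $F\cap Z\subseteq A_u$, then $F\subseteq A_u$.
\item[(ii)] If $G\in\cG$ and $A_u\cap Z'\subseteq G$, then $A_u\subseteq G$.
\item[(iii)] If $Z$ is minimal and $x\in Z\cap V_t(\alpha)$, then $(F\cap Z)\setminus A_{t-1}=\{x\}$ for some $F\in\cG$.
\item[(iv)] If $Z'$ is minimal and $x\in Z'\cap V_t(\alpha)$, then $(A_t\cap Z')\setminus G=\{x\}$ for some $G\in\cG$.
\end{itemize}
\end{lemma}

\begin{proof}
If $F\not\subseteq A_u$, then the lower trace of $F$ lies in $F\setminus A_u$, and it meets $Z$. This gives (i). If $A_u\not\subseteq G$, then the upper trace of $G$ lies in $A_u\setminus G$, and it meets $Z'$. This gives (ii). For (iii) and (iv), minimality provides a trace that meets the transversal exactly in $x$. This trace lies in a single step, which has to be $V_t(\alpha)$.
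\end{proof}

\subsection{Classes of chains}

For the rest of this section, fix a $Q_m^j$-free subposet $\cF$ of $\QQ([N])$. All $r$-chains are taken in $\cF$.

\begin{construction}\label{con:classes}
We assign two sets $Z_2(\alpha)\subseteq Z_1(\alpha)$ to every $r$-chain $\alpha$.

\textbf{First step.} Let $\cG_0=\{F\in\cF\colon A_0\subseteq F\subseteq A_r\}$. The set $A_r\setminus A_0$ is a lower transversal of $(\alpha,\cG_0)$. Choose a minimal one, $Z_1=Z_1(\alpha)$, inside it.

\textbf{Second step.} Let $\cG_1\subseteq\cG_0$ be the set of vertices of all $r$-chains that have the same triple $(A_0,A_r,Z_1)$ as $\alpha$. Applying Lemma~\ref{lem:transversal}~(i) to these chains gives
\begin{equation}\label{eq:F1}
F\in\cG_0,\quad G\in\cG_1,\quad F\cap Z_1\subseteq G\qquad\Longrightarrow\qquad F\subseteq G.
\end{equation}
In particular, if $G\in\cG_1$ and $A_t\setminus G$ is non-empty, then $A_t\setminus G$ meets $Z_1$. So $Z_1$ is an upper transversal of $(\alpha,\cG_1)$. Choose a minimal one, $Z_2=Z_2(\alpha)$, inside it.

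Two $r$-chains belong to the same \textit{class} if they have the same quadruple $(A_0,A_r,Z_1,Z_2)$.
\end{construction}

Fix a class $\cC$. The objects $\cG_0$, $\cG_1$, $Z_1$, and $Z_2$ are the same for all its chains. Let $\cG_2\subseteq\cG_1$ be the set of vertices of the chains in $\cC$. By Lemma~\ref{lem:transversal}~(ii),
\begin{equation}\label{eq:F2}
F\in\cG_2,\quad G\in\cG_1,\quad F\cap Z_2\subseteq G\qquad\Longrightarrow\qquad F\subseteq G.
\end{equation}
For $\alpha\in\cC$ and $1\le s<t\le r$, let
$$\cT_{s,t}(\alpha)=\{B_s\cap V_t(\alpha)\cap Z_2\colon\ \beta\in\cC,\ B_{s-1}=A_{s-1},\ B_s\subseteq A_t\}.$$
Taking $\beta=\alpha$ shows that $\varnothing\in\cT_{s,t}(\alpha)$.

\begin{lemma}\label{lem:noshatter}
The family $\cT_{s,t}(\alpha)$ shatters no set of size $m$.
\end{lemma}

\begin{proof}
Assume that it shatters a set $W$ of size $m$. Then $W\subseteq V_t(\alpha)\cap Z_2$, and in particular $W\cap A_{s-1}=\varnothing$. For each $I\subseteq W$ we obtain a vertex $M_I\in\cG_2$ with
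$$A_{s-1}\subseteq M_I\subseteq A_t\qquad\text{and}\qquad M_I\cap W=I.$$
Moreover, $M_W=B_s$ for some $\beta\in\cC$ with $B_{s-1}=A_{s-1}$. Thus $W\subseteq V_s(\beta)\cap Z_1$.

Let $x\in W$. Lemma~\ref{lem:transversal}~(iii) for $\beta$ and Lemma~\ref{lem:transversal}~(iv) for $\alpha$ provide $F_x\in\cG_0$ and $G_x\in\cG_1$ with
$$(F_x\cap Z_1)\setminus A_{s-1}=\{x\}\qquad\text{and}\qquad (A_t\cap Z_2)\setminus G_x=\{x\}.$$
It follows that $F_x\cap W=\{x\}$ and $G_x\cap W=W\setminus\{x\}$. We check the containments among these vertices.
\begin{itemize}
\item If $x\in I$, then $F_x\cap Z_1\subseteq A_{s-1}\cup\{x\}\subseteq M_I$. So $F_x\subseteq M_I$ by \eqref{eq:F1}.
\item If $x\notin I$, then $M_I\cap Z_2\subseteq (A_t\cap Z_2)\setminus\{x\}\subseteq G_x$. So $M_I\subseteq G_x$ by \eqref{eq:F2}.
\item If $x\ne y$, then $F_x\subseteq M_{\{x\}}\subseteq G_y$.
\item All of these vertices lie between $A_0$ and $A_r$.
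\end{itemize}
Now map
$$\varnothing\mapsto A_0,\qquad \{x\}\mapsto F_x,\qquad I\mapsto M_I\ \text{ for }|I|=j,\qquad W\setminus\{x\}\mapsto G_x,\qquad W\mapsto A_r.$$
This map is $W$-good, so its image is a copy of $Q_m^j$ in $\cF$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:chains}}

\begin{proof}[Proof of Theorem \ref{thm:chains}]
We may assume that $r\le N$. A class is determined by the four nested sets $A_0\subseteq A_0\cup Z_2\subseteq A_0\cup Z_1\subseteq A_r$, so there are at most $5^N$ classes. It remains to show that each class $\cC$ has at most $N^{mr^2}$ members.

Let $\alpha\in\cC$ and $1\le s<t\le r$. By Lemmas~\ref{lem:poly} and~\ref{lem:noshatter} there is a polynomial $q^\alpha_{s,t}$ of degree less than $m$, in the variables $z_x$ with $x\in V_t(\alpha)\cap Z_2$, which equals $1$ at $\varnothing$ and $0$ at all other members of $\cT_{s,t}(\alpha)$. Define a function on $\cC$ by
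$$p_\alpha(\beta)=\prod_{1\le s<t\le r}q^\alpha_{s,t}(B_s).$$
Since $A_s\cap V_t(\alpha)=\varnothing$ for $s<t$, we have $p_\alpha(\alpha)=1$.

Fix a linear order on $\QQ([N])$ that extends inclusion, and order $\cC$ lexicographically. Suppose that $\beta$ comes after $\alpha$, and let $s$ be the first index with $B_s\ne A_s$. Then $1\le s<r$ and $B_s\not\subseteq A_s$. Let $t>s$ be the least index with $B_s\subseteq A_t$. As $B_s\not\subseteq A_{t-1}$, \eqref{eq:F2} shows that $B_s\setminus A_{t-1}$ meets $Z_2$. So $B_s\cap V_t(\alpha)\cap Z_2$ is a non-empty member of $\cT_{s,t}(\alpha)$, and $p_\alpha(\beta)=0$.

The matrix $(p_\alpha(\beta))$ is therefore triangular with ones on the diagonal, and the functions $p_\alpha$ are linearly independent. Each is a polynomial of degree at most $mr^2/2$ in the $N(r-1)$ indicators of the events $x\in B_s$, where $x\in[N]$ and $1\le s<r$. Counting monomials gives
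$$|\cC|\le\big(N(r-1)+1\big)^{mr^2/2}\le N^{mr^2}.\qedhere$$
\end{proof}

\section{Proofs of Theorems \ref{thm:height2} and \ref{thm:layers}}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:layers}]
Let $r=\lfloor n^{(1-\gamma)/2}/\log n\rfloor$. Let $k$ be the largest multiple of $r$ that is at most $\frac{5}{1-\gamma}\cdot\frac{n}{\log n}$, and let $N=n+k$. Assume that $Q_N$ has a coloring with no blue $Q_m^j$ and no red $Q_n$.

Fix a $k$-element subset $\cY$ of the ground set. For each ordering of $\cY$, take the blue chain from Lemma~\ref{lem:chain} and keep the vertices whose index is divisible by $k/r$. The steps of the resulting $r$-chain split $\cY$ into $r$ parts of equal size, and every such ordered partition arises. The number of these partitions is the largest among at most $(k+1)^r$ multinomial coefficients whose sum is $r^k$. So there are at least $r^k/(k+1)^r$ blue $r$-chains, and Theorem~\ref{thm:chains} yields
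$$k\log r\le N\log 5+mr^2\log N+r\log(k+1).$$
The left side is $(\frac52+o(1))n$. Since $mr^2\le n/\log^2 n$, the right side is at most $(\log 5+o(1))n$. As $\log 5<\frac52$, this is a contradiction for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height2}]
The lower bound is Theorem~\ref{thm:QnV}. For the upper bound we apply Theorem~\ref{thm:layers} with $\gamma=1/6$, so it suffices to find a copy of $P$ in some $Q_m^j$. The lattice $Q_4=Q_4^2$ contains $Q_3$.

Let $P$ have height two and $p$ minimal vertices. Take the ground set $P\cup E$, where $E$ consists of $p+2$ new elements. Map each minimal vertex $a$ to $\{a\}$. Map every other vertex $b$ to the set $\{a\in P\colon a\le b\}$, padded with elements of $E$ to size $p+1$. This embeds $P$ into the layers $1$ and $j=p+1$ of $Q_m$, where $m=|P|+p+2\le 2|P|+2$ and $2\le j\le m-2$.
\end{proof}

\section{A $Q_m$-free blocker}\label{sec:blocker}

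Throughout this section $n$ is large, and
$$\ell=\lceil\log n\rceil,\qquad k=\lfloor n/200\rfloor,\qquad K=\ell^2,\qquad L=16K\ell,\qquad w=64KL\ell=2^{10}\ell^6.$$

\begin{proposition}\label{prop:blocker}
Let $\cX$ and $\cY$ be disjoint sets with $|\cX|\ge 14k$ and $|\cY|=k$. There is a $\cY$-blocker in $\QQ(\cX\cup\cY)$ that is $Q_m$-free for all $m\ge w+2\ell+3$.
\end{proposition}

\noindent\textbf{Outline of the main idea.} The blocker contains all possible outcomes of a binary search for an interval of $\QQ(\cX)$ on which a given monotone map $f$ barely changes. At each node of the search tree, $\cY$ is split into $K$ parts. We select a part on which $f$ changes little, and write its changes into $\cX$ one element at a time, much as in the shrubs of \cite{QnV}. This needs little space, because only one part is recorded. For a copy of $Q_m$ to exist, many nodes must have a part that almost misses the defining set of the copy. Random partitions rule this out. The use of independent random choices on dyadic intervals is inspired by Fox's construction of dense matrices without interval minors \cite{Fox}.

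\subsection{Partitions along a binary tree}

Let $J$ be the least integer with $k/2^J\le K$. Then $J\le\ell$ and $2^J<2k/K$. Consider the complete binary tree of depth $J$, with its leaves ordered from left to right. Write $d(v)$ for the depth of a node $v$. For an inner node $v$, let
$$t_v=\left\lfloor\frac{k}{2^{d(v)}K}\right\rfloor\ge1.$$

Suppose that each inner node $v$ has a partition $\cY=D_{v,1}\cup\dots\cup D_{v,K}$. There are fewer than $2k\le n$ pairs $(v,i)$. Given a $w$-element set $W\subseteq\cY$, we call $v$ \textit{sparse for $W$} if $|W\cap D_{v,i}|<w/(2K)$ for some $i$.

\begin{lemma}\label{lem:partitions}
The partitions can be chosen so that for every $w$-element set $W\subseteq\cY$, fewer than $L$ nodes are sparse for $W$.
\end{lemma}

\begin{proof}
For each $v$ independently, put every element of $\cY$ into an independent, uniformly random part. For fixed $W$, $v$, and $i$, we have $|W\cap D_{v,i}|<w/(2K)$ with probability at most $e^{-w/(8K)}$. So the probability that some $W$ has $L$ sparse nodes is at most
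$$n^{w}\cdot n^{L}\cdot e^{-Lw/(8K)}\le n^{2w}e^{-2w\ell}<1.\qedhere$$
\end{proof}

Fix such partitions. For each inner node $v$, also fix a map $h_v\colon\QQ(\cY)\to[n]^{2t_v}$ such that
\begin{equation}\label{eq:hash}
h_v(C)\ne h_v(C')\qquad\text{whenever}\qquad 0<|C\mathbin{\triangle}C'|\le 2t_v.
\end{equation}
Such a map can be chosen greedily, since each $C$ is in conflict with fewer than $(k+1)^{2t_v}\le n^{2t_v}$ sets.

\subsection{Construction of the blocker}

A \textit{cell} is a set of $2\ell$ elements of $\cX$. For each cell we encode an alphabet of at most $n$ symbols by distinct $\ell$-element subsets of the cell. A cell \textit{holds} a symbol in a set $S$ if its intersection with $S$ is the code of this symbol. It is \textit{empty} in $S$ if it is disjoint from $S$. No code contains another, and no code is empty or the whole cell.

Each node $v$ receives a \textit{field} $X_v\subseteq\cX$, which is the union of a sequence of cells. All cells are pairwise disjoint. The field of a leaf is a single cell. The field of an inner node $v$ consists of a \textit{header} of $2t_v+2$ cells, followed by $t_v$ further cells. As $3t_v+2\le 5t_v$, the total number of cells is at most
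$$\frac{5Jk}{K}+\frac{2k}{K}\le\frac{7\ell k}{K}.$$
They occupy at most $14k$ elements, so they fit into $\cX$. We write $X_v^*$ for the union of the fields of $v$ and all its descendants.

\begin{construction}\label{con:blocker}
Let $\cB$ consist of all sets $S\subseteq X^*_{\mathrm{root}}\cup\cY$ for which there is a leaf $u$ with the following properties. Here ``the path'' is the path from the root to $u$.
\begin{itemize}
\item[(B1)] If a node $v$ lies to the left of the path, then $X_v\subseteq S$. If it lies to the right of the path, then $X_v\cap S=\varnothing$.
\item[(B2)] The cell of $u$ holds a number $c\in\{0,\dots,k\}$ with $c\le|S\cap\cY|\le c+K$.
\item[(B3)] For every inner node $v$ on the path there are a part $D=D_{v,i}$, a set $C\subseteq D$, and a word $\omega$ of at most $t_v$ elements of $D$ such that
\begin{itemize}
\item[(a)] $C\subseteq S$ and $|(S\cap D)\setminus C|\le t_v$;
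\item[(b)] the header of $v$ holds $i$, $|C|$, and $h_v(C)$, and the next cells hold the letters of $\omega$;
\item[(c)] if the path turns left at $v$, then the remaining cells of $X_v$ are empty and $S\cap D\subseteq C\cup\omega$;
\item[(d)] if the path turns right at $v$, then the remaining cells of $X_v$ hold a blank symbol $*\notin\cY$ and $C\cup\omega\subseteq S$.
\end{itemize}
\end{itemize}
In (c) and (d) the word $\omega$ stands for its set of letters.
\end{construction}

By (B1) and (B2), the leaf $u=u(S)$ is determined by $S$. We refer to the path from the root to $u(S)$ as the \textit{path of $S$}.

\begin{lemma}\label{lem:blocks}
The poset $\cB$ is a $\cY$-blocker.
\end{lemma}

\begin{proof}
Let $f\colon\QQ(\cX)\to\QQ(\cY)$ be monotone. We walk from the root to a leaf. At each node $v$ of the walk we have a set $A_v\subseteq\cX\setminus X_v^*$ with
\begin{equation}\label{eq:invariant}
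|f(A_v\cup X_v^*)\setminus f(A_v)|\le k/2^{d(v)}.
\end{equation}
At the root, we take $A_v=\varnothing$.

Let $v$ be an inner node with left child $v_0$ and right child $v_1$. By \eqref{eq:invariant}, some part $D=D_{v,i}$ contains at most $t_v$ elements of $f(A_v\cup X_v^*)\setminus f(A_v)$. Let $C=f(A_v)\cap D$. For a word $\omega$, let $E(\omega)\subseteq X_v$ be the union of the codes prescribed in (b), and let
$$M(\omega)=A_v\cup E(\omega)\cup X_{v_0}^*.$$
Start with the empty word. As long as $f(M(\omega))\cap D$ has an element outside $C\cup\omega$, append such an element to $\omega$. The letters are distinct elements of $(f(A_v\cup X_v^*)\setminus f(A_v))\cap D$, so the process stops after at most $t_v$ steps. Since $M(\omega)$ only grows and $f$ is monotone, the final word satisfies
\begin{equation}\label{eq:fixed}
f(M(\omega))\cap D=C\cup\omega.
\end{equation}
Let $A_{v_0}=A_v\cup E(\omega)$. Obtain $A_{v_1}$ from $M(\omega)$ by writing $*$ into the remaining cells of $X_v$. Then
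$$A_v\subseteq A_{v_0}\subseteq A_{v_0}\cup X^*_{v_0}=M(\omega)\subseteq A_{v_1}\subseteq A_{v_1}\cup X^*_{v_1}\subseteq A_v\cup X_v^*.$$
Hence one of the two children satisfies \eqref{eq:invariant}, and we move to it.

On reaching a leaf $u$, obtain $A$ from $A_u$ by writing $c=|f(A_u)|$ into the cell of $u$. We claim that $S=A\cup f(A)$ is in $\cB$. Property (B1) and the required contents of all cells hold by construction. For every node $v$ on the path we have $A_v\subseteq A\subseteq A_v\cup X_v^*$. This gives (a), and together with $k/2^J\le K$ it gives (B2). Finally, $A\subseteq M(\omega)$ after a left turn and $A\supseteq M(\omega)$ after a right turn. So (c) and (d) follow from \eqref{eq:fixed}.
\end{proof}

\subsection{Copies of Boolean lattices in the blocker}

\begin{lemma}\label{lem:comparable}
Let $F,G,H\in\cB$ with $F\subseteq H$ and $G\subseteq H$.
\begin{itemize}
\item[(i)] We have $u(F)\le u(H)$.
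\item[(ii)] If $v$ lies on the paths of $F$ and $H$, then $F$ agrees with $H$ on an initial segment of the cells of $X_v$, and the other cells of $X_v$ are empty in $F$.
\item[(iii)] Suppose that at a node $v$ the path of $F$ turns left and the paths of $G$ and $H$ turn right. Let $D$ be the part named by the header of $v$ in $H$. Then $F\cap D\subseteq G$.
\end{itemize}
\end{lemma}

\begin{proof}
The cell of $u(F)$ is not empty in $H$, so (i) follows from (B1). Part (ii) holds because no code contains another.

For (iii), let $C_F,C_G,C_H$ and $\omega_F,\omega_G,\omega_H$ be sets and words given by (B3) at $v$. By (ii), the three headers coincide. Property (a) gives $C_F\setminus C_H\subseteq(H\cap D)\setminus C_H$, so $|C_F\setminus C_H|\le t_v$. As $|C_F|=|C_H|$ and $h_v(C_F)=h_v(C_H)$, \eqref{eq:hash} implies $C_F=C_H$. In the same way, $C_G=C_H$.

By (ii), $\omega_F$ is a prefix of $\omega_H$. No cell of $X_v$ is empty in $G$, so $\omega_G=\omega_H$. Now (c) and (d) give
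$$F\cap D\subseteq C_F\cup\omega_F\subseteq C_G\cup\omega_G\subseteq G.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:blocker}]
By Lemma~\ref{lem:blocks}, it remains to show that $\cB$ is $Q_m$-free. Assume otherwise. By Lemma~\ref{lem:good} there are an $m$-element set $W'\subseteq\cX\cup\cY$ and a $W'$-good map $\psi\colon\QQ(W')\to\cB$. We abbreviate $u(\psi(I))$ to $u(I)$. By Lemma~\ref{lem:comparable}~(i), $u(I)\le u(I')$ whenever $I\subseteq I'$.

\medskip\noindent\textbf{Claim 1.} $|W'\cap\cX|\le 2\ell+3$.

\smallskip\noindent\textit{Proof of Claim 1.} Every element of $W'\cap\cX$ lies in a field. Choose $a^*\in W'$ with $u(\{a^*\})$ as far to the right as possible, and let $\Pi$ be the path of $\psi(\{a^*\})$. Consider $a\in W'\cap X_v$ with $a\ne a^*$. Since $a\in\psi(\{a\})$, the node $v$ is not to the right of the path of $\psi(\{a\})$, and hence not to the right of $\Pi$. Since $a\notin\psi(\{a^*\})$, it is not to the left of $\Pi$. So $v$ is one of the $J+1$ nodes of $\Pi$.

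Next, suppose that a field $X_v$ contains three elements $a,b,c$ of $W'$. Each of the sets $\psi(\{a\})$, $\psi(\{b\})$, and $\psi(\{a,b\})$ meets $X_v$ and misses $c$, so $v$ lies on its path. By Lemma~\ref{lem:comparable}~(ii), one of $\psi(\{a\})\cap X_v$ and $\psi(\{b\})\cap X_v$ contains the other. This is impossible, since $\psi$ is $W'$-good. Hence $|W'\cap\cX|\le 2(J+1)+1$, which proves Claim 1.

\medskip
By Claim 1 we can fix a $w$-element set $W\subseteq W'\cap\cY$. From now on, ``sparse'' means sparse for $W$.

\medskip\noindent\textbf{Claim 2.} There is a partition $W=W_1\cup\dots\cup W_L$ such that for every $q\in[L]$ we have $|W_q|>J+K$, and $|W_q\cap D_{v,i}|>J$ for all non-sparse inner nodes $v$ and all $i\in[K]$.

\smallskip\noindent\textit{Proof of Claim 2.} Put each element of $W$ into an independent, uniformly random $W_q$. The mean of $|W_q|$ is $64K\ell$. For non-sparse $v$, the mean of $|W_q\cap D_{v,i}|$ is at least $w/(2KL)=32\ell$. By Chernoff's bound, each of the at most $(n+1)L$ conditions fails with probability at most $e^{-4\ell}\le n^{-4}$. This proves Claim 2.

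\medskip
Let $U_q=W_1\cup\dots\cup W_q$, where $U_0=\varnothing$.

\medskip\noindent\textbf{Claim 3.} For every $q\in[L]$ there are a sparse node $v_q$ and sets $U_{q-1}\subseteq I\subseteq I'\subseteq U_q$ such that the path of $\psi(I)$ turns left at $v_q$ and the path of $\psi(I')$ turns right at $v_q$.

\smallskip\noindent\textit{Proof of Claim 3.} We start with $I=U_{q-1}$ and $I'=U_q$ and move these sets towards each other. Let $v$ always denote the deepest common node of the paths of $\psi(I)$ and $\psi(I')$. We maintain the property that $I'\setminus I$ misses at most $d(v)$ elements of $W_q$.

The node $v$ is not a leaf. Indeed, otherwise its cell holds the same number in $\psi(I)$ and $\psi(I')$, and (B2) contradicts
$$|\psi(I')\cap\cY|-|\psi(I)\cap\cY|\ge|I'\setminus I|\ge|W_q|-J>K.$$
So at $v$ the path of $\psi(I)$ turns left and that of $\psi(I')$ turns right. If $v$ is sparse, we are done.

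Otherwise, let $D$ be the part named by the header of $v$ in $H=\psi(I')$. By Claim 2 there is an element $y\in(I'\setminus I)\cap D$. Let $F=\psi(I\cup\{y\})$ and $G=\psi(I'\setminus\{y\})$. Both lie between $\psi(I)$ and $H$, so their paths pass through $v$. Since $y\in(F\cap D)\setminus G$, Lemma~\ref{lem:comparable}~(iii) shows that the path of $F$ turns right at $v$ or the path of $G$ turns left at $v$. In the first case we add $y$ to $I$. In the second case we remove $y$ from $I'$.

The difference $I'\setminus I$ loses one element and the deepest common node moves down, so our property is maintained. As the tree is finite, the process ends at a sparse node. This proves Claim 3.

\medskip
Let $q<q'$. Some leaf of the right subtree of $v_q$ is at most $u(U_q)$, and some leaf of the left subtree of $v_{q'}$ is at least $u(U_{q'-1})\ge u(U_q)$. Hence $v_q\ne v_{q'}$. We have found $L$ sparse nodes, which contradicts Lemma~\ref{lem:partitions}.
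\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We need a blocker for every choice of $\cY$. To keep these blockers apart we use random shifts, as in \cite{QnV}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We keep the parameters of Section~\ref{sec:blocker} and let $N=n+k$. For large $n$ we have $m\ge w+2\ell+3$ and $\binom Nk\le(eN/k)^k\le e^{0.032n}$.

For each $k$-element set $\cY\subseteq[N]$ independently, split $[N]\setminus\cY$ uniformly at random into three sets $A_\cY$, $B_\cY$, and $\cX_\cY$. Then $|\cX_\cY|\le n/6$ with probability at most $e^{-n/24}$. For $\cY\ne\cY'$, at least $n-k$ elements lie outside $\cY\cup\cY'$. So $A_\cY\cap B_{\cY'}=\varnothing$ with probability at most $(8/9)^{n-k}\le e^{-0.11n}$. By the union bound we can fix these sets so that
$$|\cX_\cY|>n/6\ge 14k\qquad\text{and}\qquad A_\cY\cap B_{\cY'}\ne\varnothing\qquad\text{for all }\cY\ne\cY'.$$
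Let $\cB_\cY\subseteq\QQ(\cX_\cY\cup\cY)$ be the $\cY$-blocker from Proposition~\ref{prop:blocker}, and let $\cF_\cY=\{A_\cY\cup S\colon S\in\cB_\cY\}$. Color the vertices of all $\cF_\cY$ blue and all other vertices of $\QQ([N])$ red.

Let $\cY\ne\cY'$. The vertices of $\cF_\cY$ contain $A_\cY$, and the vertices of $\cF_{\cY'}$ avoid $B_{\cY'}$. So no vertex of $\cF_\cY$ is contained in a vertex of $\cF_{\cY'}$. As $Q_m$ has a minimum, a blue copy of $Q_m$ would lie in a single $\cF_\cY$. But $\cF_\cY$ is isomorphic to $\cB_\cY$, which is $Q_m$-free.

Now consider any copy of $Q_n$. By Lemma~\ref{lem:good}, it is the image of a map $X\mapsto X\cup f(X)$, where $f\colon\QQ([N]\setminus\cY)\to\QQ(\cY)$ is monotone and $|\cY|=k$. The map $A\mapsto f(A_\cY\cup A)$ on $\QQ(\cX_\cY)$ is monotone as well. Since $\cB_\cY$ is a $\cY$-blocker, $A\cup f(A_\cY\cup A)\in\cB_\cY$ for some $A\subseteq\cX_\cY$. So the vertex $A_\cY\cup A\cup f(A_\cY\cup A)$ of our copy is blue.

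Thus $R(Q_m,Q_n)\ge N+1\ge 1.005\,n$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:height2} extends to posets obtained by stacking a fixed number of posets of height at most two on top of each other. Winter \cite{QnK} showed that if $P$ arises by identifying the maximum of $P_1$ with the minimum of $P_2$, then $R(P,Q_n)\le R(P_1,Q_{R(P_2,Q_n)})$. Applying this repeatedly to posets $Q_m^j$ gives excess $O(n/\log n)$ for every such stack.

Whether every fixed poset has excess $O(n/\log n)$ is not decided here. In Lemma~\ref{lem:noshatter}, the vertices $F_x$ and $G_x$ are controlled on a whole transversal, while the vertices $M_I$ are controlled only on $W$. For this reason the proof cannot place two layers of the latter kind above each other, as $Q_5$ would require.

By Lemma~\ref{lem:chain}, it would be enough to show that a $Q_m$-free subposet of $Q_N$ has at most $C(m)^N$ chains. Such a constant $C(m)$ cannot be polynomial in $m$. Indeed, the blue poset in Section~\ref{sec:lower} has at least $k!=N^{\Omega(N)}$ chains and is $Q_m$-free for some $m=O(\log^6N)$, so $C(m)\ge 2^{\Omega(m^{1/6})}$.

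We did not optimize the constants or the exponent in Theorem~\ref{thm:lower}. It would be interesting to find the smallest $m=m(n)$ for which $Q_m$ has linear excess, and to decide whether $R(Q_m,Q_n)=O(n)$ when $m$ is polylogarithmic in $n$.

\end{document}
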